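\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title[Simple random walks on tori]{Simple random walks on higher dimensional tori: short proofs and an example of period two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Czudek describes the environment viewed by the particle for a simple random walk in a smooth quasi periodic environment. It states that this process is generically stable, that it need not be uniquely ergodic in dimension $d\ge2$ even for an analytic environment, and that its ergodic stationary measures are atomless and mixing. We give short elementary proofs of all these assertions except mixing for symmetric environments in dimension $d\ge 2$, which we show to be false. In its place we prove that period two is the only obstruction to mixing.
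\end{abstract}

\maketitle

\section{Introduction}

\subsection{The environment viewed by the particle process}
Let $\alpha\in\T^d=\mathbb{R}^d/\Z^d$, let $R=R_\alpha$ be the rotation $z\mapsto z+\alpha$, let $\p:\T^d\to(0,1)$ be continuous, and put $\q=1-\p$. The environment viewed by the particle process (EVP process) is the Markov chain that jumps from $z$ to $z+\alpha$ with probability $\p(z)$ and to $z-\alpha$ with probability $\q(z)$. It acts on measures and on functions by the mutually dual operators
$$
P\mu=R(\p\mu)+R^{-1}(\q\mu),\qquad U\varphi=\p\cdot(\varphi\circ R)+\q\cdot(\varphi\circ R^{-1}),
$$
where $R\mu$ is the image of $\mu$ under $R$. We write $\lambda$ for Lebesgue measure and $\M$ for the set of Borel probability measures with the weak-$\ast$ topology.

The fixed points of $P$ in $\M$ are the \emph{stationary} measures. They form a nonempty compact convex set, whose extreme points are the \emph{ergodic} ones. The process is \emph{uniquely ergodic} if this set is a single point $\mu$, and \emph{stable} if moreover $P^n\nu\to\mu$ for all $\nu\in\M$. A stationary measure $\mu$ is \emph{mixing} if
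$$
\int U^n\varphi\cdot\psi\,d\mu\longrightarrow\int\varphi\,d\mu\int\psi\,d\mu\qquad\text{for all }\varphi,\psi\in C(\T^d).
$$
We say that it has \emph{period two} if there is a Borel function $\chi$ with
\begin{equation}\label{E:chi}
\chi:\T^d\to\{-1,1\},\qquad \chi\circ R=-\chi\quad\mu\text{-a.e.}
\end{equation}
Finally, we set $f=\log(\p/\q)$ and call $\p$ \emph{symmetric} if $\int f\,d\lambda=0$.

We always assume that $\alpha$ is \emph{totally irrational}, that is, $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\mathbb{Q}$. This assumption is implicit in \cite{Cz}. The other angles are discussed in Remark~\ref{R:dependent}.

\subsection{Known results}
For smooth $\p$, stability is due to Sinai \cite{Si} when $\alpha$ is Diophantine, and to Kaloshin and Sinai \cite{KS} when $\p$ is not symmetric. On the circle, for $f$ of bounded variation, Conze and Guivarc'h \cite{CG} obtained unique ergodicity, and Czudek and Dolgopyat \cite{CD} obtained stability. The latter authors use a local limit theorem to show that uniquely ergodic lazy walks are stable, and apply this to $P^2$. Examples of low regularity with atomic stationary measures were found by Br\'emont \cite{Br} and Chevallier \cite{Ch}, who also proved a generic uniqueness theorem in the uniform topology.

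Our subject is Theorem 1 of Czudek \cite{Cz}, which addresses a question from \cite{DFS}. It asserts that (1) a generic smooth symmetric $\p$ gives a stable process; (2) for $d\ge2$ unique ergodicity fails for some $\alpha$ and some analytic symmetric $\p$; (3) for sufficiently smooth $\p$ all stationary measures are atomless and all ergodic ones are mixing. The argument there uses results of \cite{Ch,CG,CD}, Moshchevitin's theorem on the recurrence of smooth Birkhoff sums \cite{Mo98,Mo10}, the Chacon--Ornstein theorem and the strong ratio limit theorem. It also requires an induction over rational rotations and an analysis of the range of the walk.

\subsection{The main result}
The mixing assertion of \cite{Cz} cannot be proved as stated, because it is false in every dimension $d\ge2$. Part (4) below is a counterexample, and parts (3b) and (3c) are the corrected statement. All the other assertions of \cite[Theorem 1]{Cz} are contained in parts (1), (2) and (3a).

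\begin{theorem}\label{T:1}
The EVP process has the following properties.
\begin{enumerate}
\item Let $d\ge1$, let $\alpha$ be totally irrational, and let $\mathcal G$ be the space of symmetric $C^\infty$ functions $\p:\T^d\to(0,1)$ with the $C^\infty$ topology. The set $\mathcal G_0$ of those $\p\in\mathcal G$ for which the process is stable is a dense $G_\delta$.
\item For every $d\ge2$ there are a totally irrational $\alpha$ and an analytic symmetric $\p$ with uncountably many ergodic stationary measures.
\item Let $d\ge1$ and let $\alpha$ be totally irrational.
\begin{enumerate}
\item If $\p\in C^s(\T^d)$, where $s=d^2(d+1)^d+d+2$, then every stationary measure is atomless.
\item For any continuous $\p$, an ergodic stationary measure is mixing if and only if it does not have period two.
\item If $\p$ is not symmetric, or if $d=1$ and $\p$ has bounded variation, then every ergodic stationary measure is mixing.
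\end{enumerate}
\item For every $d\ge2$ there are a totally irrational $\alpha$, an analytic symmetric $\p$ and an ergodic stationary measure which has period two and hence is not mixing.
\end{enumerate}
\end{theorem}

Lemma~\ref{L:limit} gives the asymptotics of $U^n$ in the periodic case as well. The step of \cite{Cz} that fails is at the beginning of its Section 5.3, where the square of an ergodic operator is taken to be ergodic.

Three short arguments replace the tools listed above. An estimate for the binomial distribution gives both (1) and (3b). A pigeonhole argument gives (3a). For (2) and (4) we construct one measure on the circle as an infinite product and lift it to disjoint graphs in $\T^d$.

Besides basic Fourier analysis and Hilbert space theory we use only Dirichlet's approximation theorem, the Denjoy--Koksma inequality (for $d=1$ in (3c)) and the ergodic decomposition. The last says that every stationary measure is an integral of ergodic ones (Choquet's theorem \cite{Ph}). In particular, a Borel set that carries a stationary measure also carries an ergodic one.

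\section{Quasi-invariance equation}

The link between stationary measures and the equation $R^{-1}\nu=e^f\nu$ comes from \cite{CG}. We need only the following identity.

\begin{lemma}\label{L:flux}
Let $\mu\in\M$ and $\nu=\q\mu$. Then $\mu$ is stationary if and only if
\begin{equation}\label{E:flux}
e^f\nu-R^{-1}\nu=c\lambda\qquad\text{for some }c\in\mathbb{R}.
\end{equation}
If this holds with $c\ne0$, then $\lambda\ll\mu$.
\end{lemma}

\begin{proof}
The left side of \eqref{E:flux} is $J=\p\mu-R^{-1}(\q\mu)$, and $RJ-J=P\mu-\mu$. Comparing Fourier coefficients shows that the $R$-invariant finite signed measures are the multiples of $\lambda$. This gives the equivalence. If $P\mu=\mu$, then both $\p\mu$ and $R^{-1}(\q\mu)$ are at most $\mu$, so $J\ll\mu$.
\end{proof}

We shall use the rule $R^{-1}(g\nu)=(g\circ R)\,R^{-1}\nu$ and the notation $S_nf=\sum_{j=0}^{n-1}f\circ R^j$.

\section{Iterates of the random walk}

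Let $\delta>0$ be the minimum of $\min(\p,\q)$ over $\T^d$. The next lemma is a well-known easy case of the zero-two law; compare \cite{OS,FW}.

\begin{lemma}\label{L:binomial}
For $\varphi\in C(\T^d)$ we have $\|U^{n+2}\varphi-U^n\varphi\|_\infty\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
After two steps the chain is back at its starting point with probability at least $\delta$. Hence $U^2=\delta I+(1-\delta)Q$ for a Markov operator $Q$. With $b_k=\binom nk\delta^k(1-\delta)^{n-k}$, the binomial formula gives
$$
U^{2n}=\sum_{k=0}^nb_kQ^{n-k},\qquad U^{2n-2}=\sum_{k=0}^n\frac{k}{\delta n}\,b_kQ^{n-k}.
$$
The distribution $(b_k)$ has mean $\delta n$ and variance at most $\delta n$. Therefore, in the operator norm on $C(\T^d)$,
$$
\|U^{2n+1}-U^{2n-1}\|\le\|U^{2n}-U^{2n-2}\|\le\sum_{k=0}^nb_k\frac{|k-\delta n|}{\delta n}\le\frac1{\sqrt{\delta n}}.\qedhere
$$
\end{proof}

\begin{lemma}\label{L:limit}
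Let $\mu$ be an ergodic stationary measure. Let $\chi$ be as in \eqref{E:chi} if $\mu$ has period two, and let $\chi=0$ otherwise. Then for every $\varphi\in L^2(\mu)$
\begin{equation}\label{E:limit}
U^n\varphi-\int\varphi\,d\mu-(-1)^n\chi\int\varphi\chi\,d\mu\longrightarrow0\qquad\text{in }L^2(\mu).
\end{equation}
If $\lambda\ll\mu$, then $\mu$ does not have period two.
\end{lemma}

\begin{proof}
Since $R^{\pm1}\mu\le\mu/\delta$, the maps $R^{\pm1}$ preserve $\mu$-null sets. By Jensen's inequality $U$ is a contraction of the real space $L^2(\mu)$. A contraction and its adjoint have the same fixed vectors, so there is an orthogonal decomposition
$$
L^2(\mu)=\ker(I-U^2)\oplus\overline{(I-U^2)L^2(\mu)}.
$$
On the second summand $U^n\to0$ strongly, by Lemma~\ref{L:binomial} and the density of continuous functions. The first summand is $\ker(I-U)\oplus\ker(I+U)$, and it remains to identify these two spaces.

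If $Ug=\pm g$, then by stationarity
$$
\int\Big(\p\,(g\circ R\mp g)^2+\q\,(g\circ R^{-1}\mp g)^2\Big)d\mu=\int\big(U(g^2)\mp2g\,Ug+g^2\big)\,d\mu=0,
$$
so $g\circ R=g\circ R^{-1}=\pm g$ almost everywhere. For the sign $+$, the sets $\{g>t\}$ and $\{g\le t\}$ are $R$-invariant modulo $\mu$, so the restrictions of $\mu$ to them are fixed by $P$. As $\mu$ is extreme, one of the two restrictions vanishes for each $t$. Thus $\ker(I-U)$ consists of the constants.

If $g,g'\in\ker(I+U)$, it follows that $|g|$ is constant, and then that $gg'$ is constant. Hence $\ker(I+U)=\mathbb{R}\chi$. Also $\int\chi\,d\mu=\int U\chi\,d\mu=-\int\chi\,d\mu$, so $\chi$ is orthogonal to the constants. This proves \eqref{E:limit}.

If $\lambda\ll\mu$, a function satisfying \eqref{E:chi} would be $R^2$-invariant and nonconstant modulo $\lambda$. This is impossible because $2\alpha$ is totally irrational.
\end{proof}

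\section{Auxiliary lemmas}

For a number $t$ let $\|t\|$ be its distance to $\Z$, and for $m\in\Z^d$ let $|m|$ be its $\ell^1$ norm.

The first lemma takes the place of Moshchevitin's theorem. It belongs to the same circle of small divisor estimates as that theorem \cite{Mo98} and Konyagin's version of it for odd functions \cite{Ko}.

\begin{lemma}\label{L:dirichlet}
Let $K=d^2(d+1)^d+1$. There are infinitely many $n\ge1$ such that
\begin{equation}\label{E:dirichlet}
\|n\,m\cdot\alpha\|^2\le|m|^K\|m\cdot\alpha\|\qquad\text{for all }m\in\Z^d\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $L\ge(2d+2)^K$ and put $\eps_j=L^{-(d+1)^j}$ for $0\le j\le d$. We claim that one of these numbers, say $\eps$, satisfies
\begin{equation}\label{E:gap}
\eps^{2d}<\|m\cdot\alpha\|\le\eps^2\quad\Longrightarrow\quad L\le\big((2d+2)|m|\big)^d\qquad(m\in\Z^d).
\end{equation}
Otherwise choose for each $\eps_j$ a vector $m_j$ violating \eqref{E:gap}. Put $t_j=\|m_j\cdot\alpha\|$ and $M=\max_j|m_j|$. Then
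$$
0<t_j\le1/L,\qquad t_{j+1}\le\eps_j^{2d+2}<t_j/L,\qquad\big((2d+2)M\big)^d<L.
$$
The $L^{d+1}$ sums $\sum_jc_jm_j$ with $c_j\in\{0,\dots,L-1\}$ take at most $((2d+2)LM)^d<L^{d+1}$ values. So there is a nontrivial integer relation $\sum_jc_jm_j=0$ with $|c_j|\le L-1$. Let $c_i$ be its first nonzero coefficient. Since $t_i\le|c_i|t_i\le1-t_i$, we get
$$
t_i\le\|c_im_i\cdot\alpha\|=\Big\|\sum_{j>i}c_jm_j\cdot\alpha\Big\|\le(L-1)\sum_{j>i}t_j<t_i.
$$
This contradiction proves the claim.

By Dirichlet's theorem there is $n$ with $1\le n\le\eps^{-d}$ and $\|n\alpha_i\|\le\eps$ for all $i$. Given $m\ne0$, put $t=\|m\cdot\alpha\|$ and $\tau=\|n\,m\cdot\alpha\|$. Then $\tau\le|m|\eps$ and $\tau\le nt$. If $t>\eps^2$, the first bound gives $\tau^2\le|m|^2t$. If $t\le\eps^{2d}$, the second gives $\tau^2\le t$. In the remaining case \eqref{E:gap} yields
$$
n\le L^{d(d+1)^d}\le\big((2d+2)|m|\big)^{K-1}\le L|m|^{K-1},
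$$
and the product of the two bounds gives $\tau^2\le\eps L|m|^Kt\le|m|^Kt$. Thus $n$ satisfies \eqref{E:dirichlet}. Since $0<\|n\alpha_1\|\le1/L$, letting $L\to\infty$ produces infinitely many such $n$.
\end{proof}

The second lemma is a Riesz product construction on the circle. Such products are a classical source of nonsingular transformations with uncountably many eigenvalues; see \cite{HMP}, and \cite{Os,AN} for related constructions.

\begin{lemma}\label{L:riesz}
There are an irrational $\theta\in\T$, positive integers $n_1<n_2<\cdots$ with $\|n_{k+1}\theta\|\le\frac13\|n_k\theta\|$, a real analytic function $f$ on $\T$ with mean zero, and a probability measure $\nu$ on $\T$ such that
$$
R_\theta^{-1}\nu=e^f\nu\qquad\text{and}\qquad\sum_k\|n_kx\|<\infty\quad\text{for $\nu$-a.e. }x.
$$
\end{lemma}

\begin{proof}
Take any irrational $\theta$ with $\|n\theta\|<e^{-n}$ for infinitely many $n\ge1$. Such numbers form a dense $G_\delta$. Choose $A_k>0$ so large that $w_k(t)=\exp(A_k\cos2\pi t)$ satisfies $\int\|t\|w_k(t)\,dt<2^{-k}\int w_k(t)\,dt$. Given $n_1,\dots,n_k$, let $\nu_k$ be the probability measure with density proportional to $\prod_{j\le k}w_j(n_jx)$. We choose the $n_k$ one at a time so that
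\begin{equation}\label{E:concentration}
\int\|n_jx\|\,\nu_k(dx)<2^{-j}\qquad\text{for all }j\le k.
\end{equation}

To see that this is possible, recall Fej\'er's lemma: $\int a(x)b(nx)\,dx\to\int a\int b$ as $n\to\infty$ for $a,b\in C(\T)$. (It is clear for trigonometric polynomials, and follows in general by approximation.) Let $n_k\to\infty$ with $n_1,\dots,n_{k-1}$ fixed. The integral in \eqref{E:concentration} then tends to $\int\|n_jx\|\,\nu_{k-1}(dx)$ if $j<k$, and to $\int\|t\|w_k(t)\,dt\big/\int w_k(t)\,dt$ if $j=k$. So every sufficiently large $n_k$ will do. We may therefore also require $n_k\ge A_k$, $\|n_k\theta\|<e^{-n_k}$ and, for $k>1$, both $n_k>n_{k-1}$ and $\|n_k\theta\|\le\frac13\|n_{k-1}\theta\|$.

By the form of the density, $R_\theta^{-1}\nu_k=e^{f_k}\nu_k$, where
$$
f_k(x)=\sum_{j\le k}A_j\big(\cos2\pi n_j(x+\theta)-\cos2\pi n_jx\big).
$$
The $j$-th term has frequencies $\pm n_j$ and Fourier coefficients of modulus at most $\pi n_je^{-n_j}$. Hence $f_k$ converges uniformly to an analytic function $f$ with mean zero. Any weak-$\ast$ limit point $\nu$ of $(\nu_k)$ satisfies $R_\theta^{-1}\nu=e^f\nu$, and \eqref{E:concentration} gives $\sum_j\int\|n_jx\|\,\nu(dx)\le1$.
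\end{proof}

\section{The proof of Theorem \ref{T:1}}

\subsection{Proof of (1)}
The process is stable if and only if $P^2$ has only one fixed point in $\M$. Necessity is clear. Sufficiency holds because, by Lemma~\ref{L:binomial}, every limit point of a sequence $(P^n\nu)$ is fixed by $P^2$.

Fix a metric on $\M$. Let $F_k$ be the set of $\p\in\mathcal G$ for which $P^2$ has two fixed points at distance at least $1/k$. This set is closed, since $\M$ is compact and $(\p,\nu)\mapsto P^2\nu$ is continuous. So $\mathcal G_0=\mathcal G\setminus\bigcup_kF_k$ is a $G_\delta$.

The functions $\p=e^f/(1+e^f)$, with $f$ a trigonometric polynomial of mean zero, are dense in $\mathcal G$. We show that they belong to $\mathcal G_0$. As in \cite{Si}, write $f=u\circ R-u$; here $u$ is a trigonometric polynomial. Let $\mu$ be stationary and define the measure $\eta$ by $\q\mu=e^u\eta$. Then \eqref{E:flux} becomes
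$$
\eta-R^{-1}\eta=c\,e^{-u\circ R}\lambda.
$$
The left side has total mass zero, so $c=0$ and $\eta$ is a multiple of $\lambda$. Thus $\mu$ is unique, hence ergodic, and it is equivalent to $\lambda$.

Now let $\nu\in\M$ be fixed by $P^2$. Then $\frac12(\nu+P\nu)$ is stationary, so $\nu\le2\mu$. Lemma~\ref{L:limit} applies with $\chi=0$ and gives
$$
\int\varphi\,d\nu=\int U^{2n}\varphi\,d\nu\longrightarrow\int\varphi\,d\mu\qquad\text{for all }\varphi\in C(\T^d).
$$
Hence $\nu=\mu$ and $\p\in\mathcal G_0$. \qed

\subsection{Proof of (2)}
As in \cite{Cz}, the environment is given by a lacunary series in one coordinate. The graphs below are limits of circles like those used there.

Take $\theta$, $(n_k)$, $f$ and $\nu$ from Lemma~\ref{L:riesz}. The set $X=\{x\in\T:\sum_k\|n_kx\|<\infty\}$ is a Borel subgroup of $\T$ with $\theta\in X$ and $\nu(X)=1$. Each set $E$ of positive integers defines a Borel homomorphism
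$$
g_E:X\to\T,\qquad g_E(x)=\sum_{k\in E}n_kx.
$$
If $E\ne E'$ and $i$ is the least element of their symmetric difference, then
$$
\|g_E(\theta)-g_{E'}(\theta)\|\ge\|n_i\theta\|-\sum_{k>i}\|n_k\theta\|\ge\tfrac12\|n_i\theta\|>0.
$$
So $g_E(\theta)$ takes uncountably many values. The rational span of a finite set is countable, so we can choose $E_2,\dots,E_d$ successively to make
$$
\alpha=\big(\theta,g_{E_2}(\theta),\dots,g_{E_d}(\theta)\big)
$$
totally irrational. Regard $f$ as a function of the first coordinate on $\T^d$ and put $\p=e^f/(1+e^f)$. This function is analytic and symmetric.

For $t\in\T$ define
$$
\Gamma_t:X\to\T^d,\qquad\Gamma_t(x)=\big(x,g_{E_2}(x),\dots,g_{E_d}(x)\big)+(0,\dots,0,t).
$$
The sets $H_t=\Gamma_t(X)$ are pairwise disjoint Borel graphs over $X$. We have $\Gamma_t\circ R_\theta=R_\alpha\circ\Gamma_t$ and $f\circ\Gamma_t=f$, so the image $\nu_t$ of $\nu$ under $\Gamma_t$ satisfies $R_\alpha^{-1}\nu_t=e^f\nu_t$. By Lemma~\ref{L:flux}, the probability measure $\mu_t$ proportional to $\q^{-1}\nu_t$ is stationary. It is carried by $H_t$. Hence each of the disjoint sets $H_t$ carries an ergodic stationary measure. \qed

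\subsection{Proof of (3)}
Let $\mu$ be stationary and let $\nu=\q\mu$.

(a) We follow the orbit of an atom in both directions at once, as in Gordon's argument against eigenvalues \cite{Go}. Suppose that $\mu(\{z\})>0$ and put $a_n=\nu(\{z+n\alpha\})$ for $n\in\Z$. Evaluating \eqref{E:flux} on single points gives $a_{n+1}=e^{f(z+n\alpha)}a_n$. Therefore, for $n\ge1$,
$$
a_na_{-n}=a_0^2\,e^{D_n},\qquad\text{where }D_n=S_nf(z)-S_nf(z-n\alpha).
$$
Since $a_0>0$ and $\sum_na_n<\infty$, we must have $D_n\to-\infty$.

On the other hand, $f\in C^s(\T^d)$ with $s=K+d+1$, so $|\hat f(m)|=O(|m|^{-K-d-1})$. Writing $e(t)=e^{2\pi it}$, we have
$$
D_n=\sum_{m\ne0}\hat f(m)\,e(m\cdot z)\,\frac{|1-e(n\,m\cdot\alpha)|^2}{1-e(m\cdot\alpha)}.
$$
Since $4\|t\|\le|1-e(t)|\le2\pi\|t\|$, the infinitely many $n$ of Lemma~\ref{L:dirichlet} all satisfy
$$
|D_n|\le\pi^2\sum_{m\ne0}|\hat f(m)|\,|m|^K<\infty.
$$
This is a contradiction.

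(b) Let $\mu$ be ergodic. If it does not have period two, then \eqref{E:limit} shows that it is mixing. If it does, choose a continuous $\varphi$ with $\int\varphi\chi\,d\mu\ne0$. By \eqref{E:limit}, the sequence $\int U^n\varphi\cdot\varphi\,d\mu$ has different limits along even and odd $n$.

(c) Suppose that $\mu$ is ergodic and has period two. By the last assertions of Lemmas~\ref{L:flux} and~\ref{L:limit}, we have $c=0$ in \eqref{E:flux}. Hence $R^{-n}\nu=e^{S_nf}\nu$ for all $n\ge1$. These measures all have the same total mass, while $S_nf/n\to\int f\,d\lambda$ uniformly. So $\p$ is symmetric.

Suppose in addition that $d=1$ and that $\p$, hence $f$, has bounded variation. For $f$ of mean zero, the Denjoy--Koksma inequality \cite[Chapter VI]{He} says that $|S_nf|\le\operatorname{Var}f$ whenever $n$ is the denominator of a convergent of $\alpha$. Consecutive denominators are coprime, so infinitely many are odd. For these $n$ we have $\chi\circ R^{-n}=-\chi$ almost everywhere and $R^{-n}\nu\le C\nu$, where $C=e^{\operatorname{Var}f}$. Thus for every continuous $\varphi$, with norms in $L^1(\nu)$,
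$$
2\nu(\T)=\|\chi\circ R^{-n}-\chi\|_1\le(C+1)\|\chi-\varphi\|_1+\|\varphi\circ R^{-n}-\varphi\|_1.
$$
The last term tends to zero because $\|n\alpha\|\to0$, and $\|\chi-\varphi\|_1$ can be made arbitrarily small. This is a contradiction.

So period two is impossible under either hypothesis of (c), and (b) completes the proof. \qed

\subsection{Proof of (4)}
Keep $\p$, $\alpha$, $H_t$ and $\mu_t$ from the proof of (2). Let $v=(0,\dots,0,\frac12)$. The angle $\alpha'=\alpha+v$ is again totally irrational. Since $R_{\alpha'}^{\pm1}=R_vR_\alpha^{\pm1}$, the Markov operator of the pair $(\p,\alpha')$ is $P'=R_vP$. As $\q$ depends only on the first coordinate,
$$
P'\mu_t=R_v\mu_t=\mu_{t+1/2}.
$$
Hence $\frac12(\mu_0+\mu_{1/2})$ is stationary for $P'$. It follows that $H_0\cup H_{1/2}$ carries an ergodic stationary measure $\mu$ of $P'$.

The rotation $R_{\alpha'}$ exchanges the disjoint sets $H_0$ and $H_{1/2}$. So the function equal to $1$ on $H_0$ and to $-1$ elsewhere satisfies \eqref{E:chi} for $R_{\alpha'}$. Thus $\mu$ has period two, and by (3b) it is not mixing. \qed

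\begin{remark}\label{R:dependent}
Suppose that $\alpha$ is not totally irrational. Then distinct orbit closures carry distinct stationary measures, so (1) fails. If $\alpha$ has finite order, these measures are atomic, so (3a) fails too. If $\alpha$ has infinite order, (3a) holds with the same proof. Indeed, the invariant finite signed measure $J$ of Lemma~\ref{L:flux} has no atoms, Lemma~\ref{L:dirichlet} needs only one irrational coordinate, and the frequencies with $m\cdot\alpha\in\Z$ contribute nothing to $D_n$. The proofs of \eqref{E:limit} and (3b) are valid for every $\alpha$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AN}
J.~Aaronson and M.~Nadkarni.
\newblock $L_\infty$ eigenvalues and $L_2$ spectra of non-singular transformations.
\newblock {\em Proc. London Math. Soc. (3)}, 55:538--570, 1987.

\bibitem{Br}
J.~Br\'emont.
\newblock Comportement des sommes ergodiques pour des rotations et des fonctions continues peu r\'eguli\`eres, 1999.

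\bibitem{Ch}
N.~Chevallier.
\newblock Mesures quasi-invariantes sur le tore $\mathbb{T}^d$.
\newblock {\em J. Anal. Math.}, 92:371--383, 2004.

\bibitem{CG}
J.-P. Conze and Y.~Guivarc'h.
\newblock Marches en milieu al\'eatoire et mesures quasi-invariantes pour un syst\`eme dynamique.
\newblock {\em Colloq. Math.}, 84/85:457--480, 2000.

\bibitem{Cz}
K.~Czudek.
\newblock Simple random walks on higher dimensional tori are mixing and not uniquely ergodic.
\newblock arXiv:2412.10790, 2024.

\bibitem{CD}
K.~Czudek and D.~Dolgopyat.
\newblock The central limit theorem and rate of mixing for simple random walks on the circle.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 21(2), 2024. arXiv:2404.11700.

\bibitem{DFS}
D.~Dolgopyat, B.~Fayad, and M.~Saprykina.
\newblock Erratic behavior for 1-dimensional random walks in a Liouville quasi-periodic environment.
\newblock {\em Electron. J. Probab.}, 26:Paper No. 66, 2021.

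\bibitem{FW}
S.~R. Foguel and B.~Weiss.
\newblock On convex power series of a conservative Markov operator.
\newblock {\em Proc. Amer. Math. Soc.}, 38:325--330, 1973.

\bibitem{Go}
A.~Ya. Gordon.
\newblock The point spectrum of the one-dimensional Schr\"odinger operator.
\newblock {\em Uspekhi Mat. Nauk}, 31(4):257--258, 1976.

\bibitem{He}
M.~R. Herman.
\newblock Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations.
\newblock {\em Publ. Math. IH\'ES}, 49:5--233, 1979.

\bibitem{HMP}
B.~Host, J.-F. M\'ela, and F.~Parreau.
\newblock Non singular transformations and spectral analysis of measures.
\newblock {\em Bull. Soc. Math. France}, 119:33--90, 1991.

\bibitem{KS}
V.~Yu. Kaloshin and Ya.~G. Sinai.
\newblock Nonsymmetric simple random walks along orbits of ergodic automorphisms.
\newblock {\em Amer. Math. Soc. Transl. Ser. 2}, 198:109--115, 2000.

\bibitem{Ko}
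S.~V. Konyagin.
\newblock Recurrence of the integral of an odd conditionally periodic function.
\newblock {\em Mat. Zametki}, 61(4):570--577, 1997.

\bibitem{Mo98}
N.~G. Moshchevitin.
\newblock Recurrence of the integral of a smooth conditionally periodic function.
\newblock {\em Math. Notes}, 63(5):648--657, 1998.

\bibitem{Mo10}
N.~G. Moshchevitin.
\newblock Khintchine's singular Diophantine systems and their applications.
\newblock {\em Russian Math. Surveys}, 65(3):433--511, 2010.

\bibitem{OS}
D.~Ornstein and L.~Sucheston.
\newblock An operator theorem on $L_1$ convergence to zero with applications to Markov kernels.
\newblock {\em Ann. Math. Statist.}, 41:1631--1639, 1970.

\bibitem{Os}
M.~Osikawa.
\newblock Point spectra of non-singular flows.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 13:167--172, 1977.

\bibitem{Ph}
R.~R. Phelps.
\newblock {\em Lectures on Choquet's theorem}, second edition, volume 1757 of {\em Lecture Notes in Math.}
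\newblock Springer, Berlin, 2001.

\bibitem{Si}
Ya.~G. Sinai.
\newblock Simple random walks on tori.
\newblock {\em J. Statist. Phys.}, 94(3-4):695--708, 1999.

\end{thebibliography}

\end{document}
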